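\documentclass[10pt]{article}
\usepackage{geometry, enumerate, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcS}{\mathcal{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\soc}{soc}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Higher Covering Numbers of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
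A $k$-cover of a finite group $G$ is a collection of proper subgroups such that any $k$ elements of $G$ lie in a common member, and $\sigma_k(G)$ is the least size of such a collection. Gagola and Kirtland conjectured that $\sigma_2$ of a solvable group obeys an analog of Tomkinson's theorem on $\sigma_1$, and Lucchini recently showed that it does not. We find the correct statement, for every $k \ge 2$ and without assuming solvability. Our main result is that $\sigma_k(G) < \sigma_k(G/N)$ for all nontrivial normal subgroups $N$ if and only if $G$ needs more than $k$ generators while its proper quotients do not. We evaluate $\sigma_k$ for these groups, exactly when the socle is abelian and up to a small explicit error otherwise. As consequences, we obtain a formula for $\sigma_k$ of every finite solvable group and list the integers up to $118$ that are $2$-covering numbers.
\end{abstract}

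\section{Introduction}

This paper is about collections of proper subgroups that are large enough to capture every $k$-tuple of elements of a group. All groups are finite, and $d(G)$ is the least number of generators of $G$. A \textit{$k$-cover} of $G$ is a collection of proper subgroups such that any $k$ elements of $G$ lie in a common member. The \textit{$k$-covering number} $\sigma_k(G)$ is the least size of a $k$-cover, and is $\infty$ if there is none.

The case $k=1$ is the covering number introduced by Cohn \cite{Cohn}. Tomkinson \cite{Tom} proved that a noncyclic solvable group has $\sigma_1(G)=q+1$, where $q$ is the least order of a chief factor with more than one complement. The nonsolvable case is studied in \cite{DL08, Gar, GKS}, among many other papers.

Much less is known when $k \ge 2$. Gagola and Kirtland introduced $\sigma_2$ and computed it for nilpotent groups and for certain other solvable groups (we quote their work from \cite{Luc}). They conjectured that a solvable group with $d(G) \ge 3$ has $\sigma_2(G)=1+q+q^2$ for some prime power $q$, which is true for supersolvable groups. Lucchini \cite{Luc} disproved this by exhibiting two families of solvable groups, with $2$-covering numbers $1+p^2+p^3+p^4$ and $p+q^2+q^3+q^4$. This leaves the underlying problem without even a conjectural answer.

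\begin{ques}\label{ques}
What replaces Tomkinson's theorem when $k \ge 2$? More generally, which quotients of an arbitrary finite group determine its $k$-covering number?
\end{ques}

We approach this question by the method that Swartz and Werner \cite{SW} used for rings, which in turn has its roots in \cite{Tom, DL08}. One passes to a smallest quotient with the same covering number. In such a quotient, every maximal subring that complements a nonzero ideal is forced into a minimal cover \cite[Lem.\ 2.2]{SW}. One then shows that the forced subrings, with very few others, already form a cover \cite[Prop.\ 5.7]{SW}, so that there is no room for anything else.

\begin{Def}
A group $G$ is \textit{$\sigma_k$-elementary} if $\sigma_k(G) < \sigma_k(G/N)$ for every nontrivial normal subgroup $N$. It is \textit{$k$-critical} if $d(G) > k$ and $d(G/N) \le k$ for every such $N$.
\end{Def}

A $k$-critical group is clearly $\sigma_k$-elementary. The converse fails for $k=1$, since $\sigma_1(\mathrm{AGL}_4(2))=31$ and $\sigma_1(\mathrm{GL}_4(2))=71$ \cite{GKS}. Our main result is that it holds for every larger $k$.

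\begin{thm}\label{thm:main}
Let $k \ge 2$. A finite group is $\sigma_k$-elementary if and only if it is $k$-critical. Hence, if $d(G)>k$, then $\sigma_k(G)$ is the least $k$-covering number of a $k$-critical quotient of $G$.
\end{thm}

The $k$-critical groups were classified by Dalla Volta and Lucchini \cite{DVL}. A group $L$ is \textit{monolithic} if it has a unique minimal normal subgroup $N$, and then we put
\[ L_\delta = \{(l_1,\ldots,l_\delta) \in L^\delta : l_1N = \cdots = l_\delta N\}. \]
For $k \ge 2$, the $k$-critical groups are exactly those of the following two types.
\begin{enumerate}
\item[(A)] $V^t \rtimes H$, where $d(H) \le k$ and $V$ is a faithful irreducible $\F_pH$-module. Here $t=kr+1-z$, where $\End_H(V) = \F_q$, $r = \dim_{\F_q} V$, and $z$ is the $\F_q$-dimension of the space $Z^1(H,V)$ of derivations from $H$ to $V$. We allow $H=1$.
\item[(B)] $L_t$, where $d(L) \le k$ and $L$ is monolithic with socle $N=T^m$ for a nonabelian simple group $T$. Here $t=1+s/c$, where $c$ is the order of the group $C$ of automorphisms of $L$ that are trivial on $L/N$, and $s$ is the number of generating $k$-tuples of $L$ above a given generating $k$-tuple of $L/N$.
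\end{enumerate}

\begin{thm}\label{thm:values}
Let $k \ge 2$.
\begin{enumerate}[(1)]
\item In type (A), call a $k$-tuple of $H$ singular if some nonzero derivation $H \to V$ vanishes on it. Let $\tau$ be the least number of proper subgroups of $H$ such that each singular tuple lies in one of them. Then,
\[ \sigma_k(V^t \rtimes H) = \frac{q^{kr+1}-q^z}{q-1} + \tau. \]
\item In type (B), let $\mu$ be the least number of proper supplements of $N$ in $L$ such that each $k$-generated proper supplement lies in one of them. Then,
\[ 0 \le \sigma_k(L_t) - c\binom{t}{2} - t\mu \le \frac{|N|^k}{16m|\Out(T)|}, \]
with equality on the left when $L=T$.
\end{enumerate}
\end{thm}

For example, $\sigma_2(A_5^{20}) = 120\binom{20}{2}+20 \cdot 21 = 23220$. For general $L$ we do not determine the middle term of (2) exactly, but the bound on it is at most $s/8$, whereas $c\binom{t}{2} = ts/2$. For solvable groups there is no error term, and we get the analog of Tomkinson's theorem asked for in Question \ref{ques}.

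\begin{cor}\label{cor:solvable}
Let $G$ be solvable with $d(G) > k \ge 2$. For a chief factor $V$, let $H=G/C_G(V)$, define $q$ and $r$ as in (A), and let $\delta(V)$ be the number of complemented factors $G$-isomorphic to $V$ in a chief series. Then, $\sigma_k(G)$ is the least of the numbers
\[ \begin{cases} 1+q+\cdots+q^k & \text{if } H=1 \text{ and } \delta(V) \ge k+1, \\ \tau+q^r+q^{r+1}+\cdots+q^{kr} & \text{if } H \ne 1 \text{ and } \delta(V) \ge (k-1)r+1, \end{cases} \]
where $\tau$ is the least number of proper subgroups of $H$ such that each $k$-generated subgroup fixing a nonzero vector of $V$ lies in one of them. If $G'$ is nilpotent, then $\sigma_k(G) = 1+q+\cdots+q^k$ for some prime power $q$.
\end{cor}

The two families in \cite{Luc} are instances with $k=r=2$, and with $\tau=1$ and $\tau=p$ respectively. We can also show that no group, solvable or not, violates the formula of Gagola and Kirtland with a smaller value than Lucchini's examples attain.

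\begin{cor}\label{cor:small}
The integers up to $118$ that are $2$-covering numbers of finite groups are $7$, $13$, $21$, $31$, $57$, $73$, $91$, and $118$.
\end{cor}

Section \ref{sec:basic} records the elementary properties of $k$-covers and the published results that we need, several of which depend on the classification of finite simple groups. Sections \ref{sec:abelian} and \ref{sec:nonabelian} construct $k$-covers for groups of types (A) and (B), and prove Theorem \ref{thm:values}. In Section \ref{sec:reduction}, we compare these covers with the subgroups forced into a minimal one, and we finish by proving Theorem \ref{thm:main} and its corollaries.

\section{Basic Properties}\label{sec:basic}

From now on $k \ge 2$. A \textit{tuple} is a $k$-tuple, it \textit{lies in} a subgroup if all of its entries do, and a \textit{lift} of a tuple of $G/N$ is a tuple of $G$ that maps to it. Logarithms are to base 2.

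A $k$-cover of $G$ exists if and only if $d(G)>k$, and a minimal one may be taken to consist of maximal subgroups. Taking preimages shows that $\sigma_k(G) \le \sigma_k(G/N)$. So, if $\sigma_k(G)$ is finite, then it is attained on a $\sigma_k$-elementary quotient. The next lemma is the version for $k$-covers of \cite[Lem.\ 2.2]{SW}.

\begin{lem}\label{lem:forced}
A maximal subgroup $M$ of $G$ with $\sigma_k(M) > \sigma_k(G)$ belongs to every minimal $k$-cover of $G$.
\end{lem}
\begin{proof}
Otherwise, the intersections of $M$ with the members of the cover would form a $k$-cover of $M$.
\end{proof}

When $G$ is $\sigma_k$-elementary, $\mcC$ denotes a fixed minimal $k$-cover by maximal subgroups. For $U \unlhd G$, we let $\mcC_U$ be the set of members of $\mcC$ that do not contain $U$.

\begin{lem}\label{lem:coset}
Let $G$ be $\sigma_k$-elementary, and let $1 \ne U \unlhd G$.
\begin{enumerate}[(1)]
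\item $\mcC_U \ne \varnothing$. In particular, $\Phi(G)=1$.
\item Every maximal subgroup that complements $U$ belongs to $\mcC$.
\item Given fewer than $|\mcC_U|$ proper subgroups of $G$, there is a tuple $g$ lying in none of them such that every tuple in $gU^k$ lies in a member of $\mcC_U$.
\item $|\mcC_U| \ge \min\{|G:M|^k : M \in \mcC_U\}$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\mcC_U$ were empty, then $\mcC$ would give a $k$-cover of $G/U$ of size $\sigma_k(G)$. A complement of $U$ is isomorphic to $G/U$, so Lemma \ref{lem:forced} gives (2). In (3), the given subgroups together with $\mcC \setminus \mcC_U$ are too few to be a $k$-cover. Let $g$ be a tuple that they miss. The members of $\mcC \setminus \mcC_U$ contain $U$, so they miss all of $gU^k$. Finally, $M \in \mcC_U$ contains a proportion $|G:M|^{-k}$ of the tuples in $gU^k$, which gives (4).
\end{proof}

We use the theory of crowns in the following form; see \cite[Sec.\ 1.3]{BE} and \cite{DL03}.

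\begin{thm}\label{thm:crowns}
Let $G \ne 1$ and $\Phi(G)=1$.
\begin{enumerate}[(1)]
\item Let $N$ be a minimal normal subgroup. Put $L = N \rtimes G/C_G(N)$ if $N$ is abelian, and $L=G/C_G(N)$ if not. There are normal subgroups $R < I$ of $G$ and an integer $\delta \ge 1$ such that $G/R \cong L_\delta$, $I/R = \soc(G/R)$, $N \cap R = 1$, and every maximal subgroup not containing $N$ contains $R$. If $N$ is abelian, then $I=C_G(N)$.
\item We call $I/R$ the crown of $N$. Every minimal normal subgroup of $G$ not contained in $R$ has the same crown.
\item \cite[Lem.\ 1.3.6]{BE} For some $N$, we have $I = R \times U$ with $U \unlhd G$.
\end{enumerate}
\end{thm}

In the situation of (3), we say that the crown \textit{lies in the socle}. The remaining results that we quote are listed below.

\begin{thm}\label{thm:quoted}\mbox{}
\begin{enumerate}[(1)]
\item \cite{Gas} Let $D \unlhd H$. The number of generating $\rho$-tuples of $H$ above a generating $\rho$-tuple of $H/D$ does not depend on that tuple. It is positive if $d(H) \le \rho$.
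\item \cite{LM, DL13} If $L$ is monolithic with socle $N$ and $d(L/N) \le k$, then $d(L) \le k$, and at least half of the lifts of a generating tuple of $L/N$ generate $L$.
\item Let $T$ be nonabelian simple. Then, $\Out(T)$ is solvable, and $|\Out(T)| \le |T|^{0.26}$. Indeed, the exponent $1/4$ suffices unless $T = \mathrm{PSL}_3(4)$ \cite[after Lem.\ 7.7]{GMP}. A maximal subgroup of an almost simple group meets the socle nontrivially \cite{LPS}.
\item \cite[p.\ 328]{Scott} A subdirect subgroup of $T^m$ is a direct product of strips, that is, of full diagonal subgroups on the parts of a partition of the coordinates.
\item Let $V$ be a faithful irreducible $\F_pH$-module. Then, $|H^1(H,V)| \le |V|^{1/2}$ \cite{GH}. Each Sylow $\ell$-subgroup of $H$ with $\ell \ne p$ has order at most $|V|^{8/5}/2$ \cite[Thm.\ 3.3]{MW}. The product of the orders of the composition factors of $H$ of order $p$ is at most $|V|^{3/2}/p$ \cite{GGLV}.
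\end{enumerate}
\end{thm}

By (5), we have $z \le 3r/2$ in type (A), and hence $t \ge 2$.

\section{Crowns with Abelian Socle}\label{sec:abelian}

In this section, $V$ is a faithful irreducible $\F_pH$-module with $q$, $r$, and $z$ as in (A). We let $W=V^\delta$ and $G = W \rtimes H$. The \textit{kernel} of a derivation $G \to V$ is the subgroup on which it vanishes. For $k=1$, a cover like that in (2) below appears in \cite[Prop.\ 10]{DL08}.

\begin{lem}\label{lem:derivations}\mbox{}
\begin{enumerate}[(1)]
\item $G$ has $(q^{z+\delta}-q^z)/(q-1)$ maximal subgroups not containing $W$. They are the kernels of the derivations $G \to V$ that are nonzero on $W$. Exactly $q^{z+\delta-1}$ of them do not contain a given minimal submodule of $W$.
\item If $z+\delta \ge kr+1$, then $\sigma_k(G) \le (q^{kr+1}-1)/(q-1) < 2|V|^k$.
\end{enumerate}
\end{lem}
\begin{proof}
Each $f \in \Hom_H(W,V)$ extends to the derivation $hw \mapsto f(w)$. So, $Z^1(G,V) = Z^1(H,V) \oplus \Hom_H(W,V)$ has dimension $z+\delta$.

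(1) A derivation that is nonzero on $W$ maps $W$ onto $V$. Its kernel supplements $W$ and meets $W$ in a maximal submodule, and hence is maximal. Conversely, let $M$ be maximal with $W \not\le M$. Then, $M \cap W = \ker f$ for some nonzero $f \in \Hom_H(W,V)$, which is unique up to a scalar. The map $gw \mapsto f(w)$, for $g \in M$ and $w \in W$, is the only derivation with kernel $M$ that extends $f$. So these subgroups correspond to the one-dimensional subspaces of $Z^1(G,V)$ not contained in $Z^1(H,V)$, and both counts follow.

(2) Choose a subspace of $Z^1(G,V)$ of dimension $kr+1$. Evaluation at a tuple maps it linearly to $V^k$, which has dimension $kr$. Thus, each tuple lies in the kernel of a nonzero element of the subspace, and proportional elements have the same kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values} (1)]
Let $\delta=t=kr+1-z$. The subgroups in Lemma \ref{lem:derivations} (1) are isomorphic to $V^{t-1} \rtimes H$, so they are $k$-generated and belong to every minimal $k$-cover. (This was observed in \cite{Luc} for solvable $H$ and $k=2$.) It remains to show that a tuple $x$ of $H$ has a lift lying in none of them if and only if $x$ is singular.

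Every lift of $x$ lies in the kernel of a nonzero derivation of $G$. If $x$ is not singular, then this derivation is nonzero on $W$. If $x$ is singular, then evaluation at $x$ maps $Z^1(H,V)$ onto a subspace $E$ of $V^k$ of codimension at least $kr-z+1=t$. By choosing the lift, we can give the derivations that extend the $t$ coordinate projections of $W$ any prescribed values in $V^k$. Take these values to be linearly independent modulo $E$. Then, every derivation vanishing on the lift belongs to $Z^1(H,V)$.
\end{proof}

\section{Crowns with Nonabelian Socle}\label{sec:nonabelian}

In this section, $L$ is monolithic with nonabelian socle $N = T_1 \times \cdots \times T_m \cong T^m$. We write $Q=L/N$, $n=|N|$, and $a=|\Out(T)|$, and we define $C$ and $c$ as in (B). A \textit{supplement} is a subgroup $H \le L$ with $HN=L$. Let $\pi_1,\ldots,\pi_\delta$ be the coordinate projections of $L_\delta$. For $i<j$ and $\alpha \in C$, we call $\{g \in L_\delta : \pi_j(g) = \pi_i(g)^\alpha\}$ a \textit{diagonal} of $L_\delta$. There are $c\binom{\delta}{2}$ diagonals. Each is a maximal subgroup, and complements both the $i$th and the $j$th copy of $N$.

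\begin{lem}\label{lem:L}\mbox{}
\begin{enumerate}[(1)]
\item $n \le c \le man$.
\item Every subgroup of $Q$ has fewer than $m$ nonabelian composition factors, and the Sylow subgroups of $Q$ have order at most $n/4$.
\item A proper supplement has index at least $5^m$.
\item A maximal subgroup of $L_\delta$ not containing the $i$th copy of $N$ is either $\pi_i^{-1}(M)$ for a maximal supplement $M$, or a diagonal involving $i$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $Q$ embeds in $\Out(T) \wr S_m$ and is transitive on the $m$ coordinates. Conjugation embeds $N$ in $C$, and $C/N$ embeds in the centralizer of $Q$ in this wreath product. An element of the centralizer is determined by the image of the first coordinate and its component there, so (1) holds. Part (2) follows because the Sylow subgroups of $S_m$ have order at most $2^{m-1}$, nonabelian simple groups have even order, and $4a \le |T|$. By Theorem \ref{thm:quoted} (4), a proper supplement meets $N$ either inside a product of proper subgroups of the $T_i$, or in a product of at most $m/2$ strips. This gives (3).

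For (4), a maximal subgroup that contains all the other copies of $N$ has the first form. Suppose that it also misses the $j$th copy. A primitive group has at most two minimal normal subgroups, and if there are two then both are regular. So the subgroup contains the remaining copies and complements these two, which makes it a diagonal.
\end{proof}

For the rest of the section we assume $d(L) \le k$. Define $s$ and $t$ as in (B), and let
\[ \Delta = c\binom{t}{2} = \frac{ts}{2}, \qquad \beta = \frac{n^k}{16ma}. \]
Theorem \ref{thm:quoted} gives $n^k/2 \le s \le n^k$, so $(t-1)m \ge n/(2a)$ by Lemma \ref{lem:L} (1). Using $a \le n^{0.26}$ and $n \ge 60^m$, we get
\begin{equation}\label{eq:t}
tm \ge \frac{n^{0.74}}{2}, \qquad 11 \le t \le 2n^{k-1}, \qquad \Delta \ge \max\Big\{9900, \frac{n^{2k-1}}{8ma}\Big\}.
\end{equation}

The group $C$ has $t-1$ orbits on the generating lifts of a generating tuple of $Q$. Among any $t$ such lifts, two are therefore in the same orbit, and this is how the diagonals of $L_t$ cover tuples. The difficulty is with the tuples that do not generate $Q$, since there may be far too many subgroups of $Q$ to cover them all. We show that, outside a few subgroups, they behave like generating tuples.

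\begin{prop}\label{prop:key}
There exist a family $\mcB$ of proper subgroups of $Q$, a family $\mcE$ of proper supplements, and a $C$-invariant family $\mcK$ of $k$-generated proper supplements, such that $|\mcB|+t|\mcE| \le \beta$ and the following hold for every tuple $x$ of $Q$ lying in no member of $\mcB$.
\begin{enumerate}[(1)]
\item Exactly $s$ lifts of $x$ lie in no proper supplement, and $C$ permutes them freely.
\item Every other lift of $x$ lies in a member of $\mcE \cup \mcK$.
\item For each $K \in \mcK$, some lift of $x$ lies in $K$ and only in those supplements that contain $K$.
\end{enumerate}
\end{prop}

Let $\theta = |T|/a$, so that $\theta \ge |T|^{0.74} > 20$. The proof depends on how $m$ compares with $\theta$.

\subsection{Few simple factors}

\begin{proof}[Proof of Proposition \ref{prop:key} when $m \le \theta$]
Let $\mcB$ consist of all proper $k$-generated subgroups of $Q$, let $\mcE=\varnothing$, and let $\mcK$ consist of all $k$-generated proper supplements. A tuple in no member of $\mcB$ generates $Q$, so (1)--(3) follow from Theorem \ref{thm:quoted} (1). We have $|Q|/n \le m!/\theta^m$, which is $1/\theta$ for $m=1$ and at most $2/\theta^2$ for $2 \le m \le \theta$. In both cases $(|Q|/n)^2 \le 1/(m\theta^2) \le 1/(16ma)$. Hence, $|\mcB| \le |Q|^k \le \beta$.
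\end{proof}

\subsection{Many simple factors}

Assume now that $m > \theta$. Then,
\begin{equation}\label{eq:large}
m \ge 21, \qquad |T| \le m^{1.36}, \qquad a \le m^{0.36}.
\end{equation}
Call a supplement $H$ \textit{thick} if $D = H \cap N$ projects onto $T_1$. In particular, $L$ is thick. If $H$ is thick, then $D = S_1 \times \cdots \times S_j$ is a product of strips permuted transitively by $H$, and we let $S_1$ be the strip involving $T_1$. Since $N_N(D)=D$, we have $H=N_L(D)$. Let $H_1 = N_H(S_1)$, and let $\xi : H_1 \to \Aut(S_1)$ be given by conjugation.

A subgroup $Y \le H$ is \textit{full in $H$} if it is transitive on the strips and $\xi(Y \cap H_1) = \xi(H_1)$. A tuple is full in $H$ if the subgroup it generates is. A supplement is \textit{split in $H$} if it has the form $N_H(U_1 \times \cdots \times U_j)$ with $1 < U_i < S_i$. No subgroup of a split supplement is full in $H$.

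Let $\mcS$ be the set of supplements that are full in some thick supplement. If a supplement $K$ is full in $H$, then the projection of $K \cap D$ to $S_1$ is normal in $S_1$. So, each member of $\mcS$ is either thick or a complement of $N$.

The next lemma is a standard nonabelian form of Shapiro's lemma (compare \cite{AS}).

\begin{lem}\label{lem:shapiro}
Let $H$ be thick. Let $x : F \to Q$ be a homomorphism under which a group $F$ is transitive on the strips, and let $F_1$ be the stabilizer of $S_1$. Then, $S_2 \times \cdots \times S_j$ acts freely by conjugation on the homomorphisms $F \to H$ that lift $x$. Two of these are in the same orbit if and only if they induce the same action of $F_1$ on $S_1$.
\end{lem}
\begin{proof}
An element of $D$ with trivial first coordinate that centralizes a transitive subgroup is trivial, so the action is free. It does not change the action of $F_1$ on $S_1$.

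Suppose that $y$ and $y'$ induce the same action. Choose $f_i \in F$ taking $S_1$ to $S_i$, with $f_1=1$. After conjugating $y'$ by an element of $S_2 \times \cdots \times S_j$, we may assume that $y(f_i)$ and $y'(f_i)$ induce the same isomorphism $S_1 \to S_i$ for all $i$. If $f \in F$ takes $S_i$ to $S_{i'}$, then $f_iff_{i'}^{-1} \in F_1$, so $y(f)$ and $y'(f)$ agree on $S_i$. Thus, $y(f)^{-1}y'(f) \in Z(D)=1$.
\end{proof}

For thick $H$, let $\Omega_H$ be the set of right cosets in $Q$ of the image of $S_1C_H(S_1)$. A subgroup of $Q$ is transitive on $\Omega_H$ if and only if it is transitive on the strips and its stabilizer of $S_1$ maps onto $\xi(H_1)/S_1$. The set $\Omega_H$ depends only on the $N$-conjugacy class of $H$.

\begin{lem}\label{lem:full}
Let $H$ be thick, and let $x$ be a tuple of $Q$ with $\langle x \rangle$ transitive on $\Omega_H$. The number of lifts of $x$ in $H$ that are full in $H$ does not depend on $x$. Every other lift of $x$ in $H$ lies in a supplement that is split in $H$.
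\end{lem}
\begin{proof}
Regard $x$ as a homomorphism from the free group $F$ of rank $k$. Then, $F_1$ is free of rank $\rho = 1+j(k-1)$, and it maps onto $\xi(H_1)/S_1$. This map has $|T|^\rho$ lifts to $\xi(H_1)$, while $x$ has $|T|^{jk} = |T|^{\rho+j-1}$ lifts to $H$. By Lemma \ref{lem:shapiro}, each of the former is induced by exactly $|T|^{j-1}$ of the latter. The full lifts are those inducing a surjection onto $\xi(H_1)$, so the first claim follows from Theorem \ref{thm:quoted} (1).

If the lift $y$ is not full, then $\xi(\langle y \rangle \cap H_1)$ lies in a maximal subgroup of $\xi(H_1)$ that supplements $S_1$. By Theorem \ref{thm:quoted} (3), this subgroup meets $S_1$ in some $U$ with $1<U<S_1$. There is one $\langle y \rangle$-conjugate of $U$ in each strip, and $y$ normalizes their product. The $D$-class of this product is $H$-invariant, so its normalizer in $H$ is a supplement.
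\end{proof}

\begin{lem}\label{lem:count}
There is a family $\mcB$ of at most $\beta/2$ proper subgroups of $Q$ such that the following hold for every tuple $x$ lying in no member of $\mcB$.
\begin{enumerate}[(1)]
\item $\langle x \rangle$ is transitive on $\Omega_H$ for every thick $H$.
\item Let $K \in \mcS$, and let $K'$ either belong to $\mcS$ or be split in some thick supplement. If $K \cap K'$ contains a lift of $x$, then it is a supplement.
\item If $\alpha \in C$ fixes a lift of $x$, then $C_L(\alpha)$ is a supplement.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\lambda = \log m$. We first bound the numbers $\nu_0$, $\nu_1$, and $\nu_2$ of $N$-conjugacy classes of thick supplements, of members of $\mcS$, and of split supplements, respectively.

The class of a thick $H$ is determined by the $N$-class of $S_1$. Let $A=N_L(T_1)$ and $A'=H_1N$, and identify $S_1$ with $T_1$ by projection. Then, $\xi$ induces a homomorphism $\omega : A' \to \Out(T_1)$ that is trivial on $N$, and whose restriction to $A$ does not depend on $H$. If $h \in H_1$ takes $T_1$ to $T_i$, then the isomorphism $T_1 \to T_i$ defined by $S_1$ is $\xi(h)^{-1}$ followed by conjugation by $h$. So, the pair $(A',\omega)$ determines the class of $S_1$. As $|L:A|=m$, the group $A'$ is generated by $A$ and $\lfloor \lambda \rfloor$ elements of a fixed transversal of $A$. By \eqref{eq:large}, $\nu_0 \le (ma)^\lambda \le m^{1.36\lambda}$.

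Next, fix a thick $H$. Apply Lemma \ref{lem:shapiro} with $F=Q$. A complement that is full in $H$ is then determined up to conjugacy by a homomorphism $H_1/D \to \Aut(T)$ whose image contains $T$. The kernel of this homomorphism is the centralizer of a nonabelian chief factor, so it has fewer than $m$ possibilities by Lemma \ref{lem:L} (2). Each kernel arises from at most $|\Aut(T)|$ homomorphisms. Hence, $\nu_1 \le \nu_0(1+m|\Aut(T)|) \le \nu_0m^3$. A supplement split in $H$ is determined up to conjugacy by $U_1$, so $\nu_2 \le \nu_0|T|^{\log|T|} \le \nu_0m^{1.85\lambda}$.

We now form $\mcB$. Suppose that $\langle x \rangle$ is intransitive on $\Omega_H$. If it is intransitive on the strips, then it stabilizes one of at most $2^m$ nonempty proper sets of strips. Otherwise, consider the fibers of $\Omega_H$ over the strips, each of size at most $a$. The $\langle x \rangle$-orbit of the trivial coset is a proper subset of $\Omega_H$, and it is determined by its intersection with the first fiber together with one of its points in each other fiber. So, $x$ lies in one of at most $2^m+2^aa^m \le n$ proper subgroups. To ensure (1), we put these in $\mcB$ for each class of $H$.

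To ensure (2), we include the image of $K \cap K'$ in $Q$ whenever it is proper. Conjugating the pair by $N$ does not change this image, so at most $\nu_1(\nu_1+\nu_2)n$ subgroups arise. To ensure (3), we include the proper images of the subgroups $C_L(\alpha)$. Altogether,
\[ |\mcB| \le \big(\nu_0+\nu_1(\nu_1+\nu_2)+ma\big)n \le 3m^{4.6\lambda+3}n. \]
This is at most $n^2/(32ma) \le \beta/2$ provided that $96m^{4.6\lambda+4.36} \le 60^m$. At $m=21$ the natural logarithms of the two sides are less than $80$ and more than $85$, respectively, and from there on the right side grows faster.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} when $m > \theta$]
Take $\mcB$ from Lemma \ref{lem:count}. Let $\mcE$ be the set of supplements split in $L$, and let $\mcK$ be the set of $k$-generated proper supplements that are full in $L$. Fullness in $L$ does not depend on which simple factor is called $T_1$, so $\mcK$ is $C$-invariant.

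A member of $\mcE$ is determined by $U_1$ and at most $(|T|/|U_1|)^{m-1}$ choices for $U_2,\ldots,U_m$. The group $T$ has at most $|T|^{\log i} = i^{\log|T|}$ subgroups of order $i$, and $m-1-\log|T| \ge 3$. Hence,
\[ |\mcE| \le |T|^{m-1}\sum_{i \ge 2} i^{\log|T|+1-m} \le 4n \cdot 2^{-m}. \]
By \eqref{eq:t} and \eqref{eq:large}, $t|\mcE| \le 8n^k2^{-m} \le \beta/2$.

Let $x$ lie in no member of $\mcB$. For $K \in \mcS$, let $\varphi_x(K)$ be the number of lifts of $x$ that lie in $K$ but in no smaller supplement. We prove by induction on $|K|$ that $\varphi_x(K)$ does not depend on $x$. It equals 1 if $K$ is a complement, so consider a thick supplement $H$.

If a lift $y$ is full in $H$, then every supplement between $\langle y \rangle$ and $H$ is full in $H$. By Lemma \ref{lem:count} (2), there is a least such supplement. Conversely, suppose that the supplement $K$ is full in $H$ and that $y$ is counted by $\varphi_x(K)$. If $y$ were not full in $H$, then by Lemma \ref{lem:full} it would lie in some $K'$ that is split in $H$. Then, $K \cap K'$ would be a supplement smaller than $K$ containing $y$, which is impossible. Thus, the number of lifts that are full in $H$ equals $\sum_K \varphi_x(K)$, where $K$ runs over the supplements full in $H$. This number does not depend on $x$, by Lemma \ref{lem:full}. Nor do the terms with $K \ne H$, by induction, and so neither does $\varphi_x(H)$.

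A generating tuple of $Q$ lies in no member of $\mcB$, so we may use one to compute $\varphi_x$. This shows that $\varphi_x(L)=s$, and that $\varphi_x(K)>0$ if and only if $K$ is $k$-generated. The case $H=L$ of the previous paragraph, with Lemma \ref{lem:full}, now gives (2), (3), and the count in (1). Finally, a lift fixed by a nontrivial $\alpha \in C$ lies in the proper supplement $C_L(\alpha)$, by Lemma \ref{lem:count} (3).
\end{proof}

\subsection{Covering the group $L_t$}

Let $\mu'$ be the least number of proper supplements such that each member of $\mcK$ lies in one of them. Note that $\mu' \le \mu$.

\begin{cor}\label{cor:upper}
We have $\sigma_k(L_t) \le \Delta+t\mu'+\beta \le tn^k \le \min\{4\Delta, 2n^{2k-1}\}$.
\end{cor}
\begin{proof}
Take all diagonals, the preimages of the members of $\mcB$, and the preimages under each $\pi_i$ of the members of $\mcE$ and of $\mu'$ supplements as above. A tuple of $L_t$ consists of $t$ lifts of one tuple $x$ of $Q$. If it lies in none of these preimages, then by Proposition \ref{prop:key} all $t$ lifts lie in a set made up of $t-1$ orbits of $C$. So, the tuple lies in a diagonal. This proves the first inequality.

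Each member of $\mcK$ is generated by a lift of a fixed generating tuple of $Q$, so $\mu' \le n^k-s$. The other inequalities follow from this, $s \ge n^k/2$, and \eqref{eq:t}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values} (2)]
The upper bound is Corollary \ref{cor:upper}. When $L=T$, the families $\mcB$ and $\mcE$ are empty, and the term $\beta$ is not needed.

For the lower bound, take a minimal $k$-cover by maximal subgroups. The diagonals are isomorphic to $L_{t-1}$, so they all belong to it. Fix $i$, a $k$-generated proper supplement $K$, and a generating tuple $x$ of $Q$. Form a tuple of $L_t$ whose $i$th coordinate is a lift of $x$ generating $K$, and whose other coordinates represent the $t-1$ orbits of generating lifts. By Lemma \ref{lem:L} (4), the only maximal subgroups containing it are the $\pi_i^{-1}(M)$ with $K \le M$. So, the cover has at least $\mu$ members of this form for each $i$.
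\end{proof}

\section{Reduction to Critical Groups}\label{sec:reduction}

Throughout this section, $G$ is $\sigma_k$-elementary and $\sigma = \sigma_k(G) = |\mcC|$. We first show that each minimal normal subgroup of $G$ gives rise to a $k$-critical quotient. This rests on the next lemma, which is where the cases $k=1$ and $k \ge 2$ part ways. We will use the fact that, for any prime $p$, a nonabelian simple group has a Sylow $\ell$-subgroup of order at least 4 with $\ell \ne p$. (Take $\ell=2$ if $p$ is odd, and use Burnside's theorem to find $\ell \ge 5$ if $p=2$.)

\begin{lem}\label{lem:top}
Let $X$ be a group with $d(X)>k$, let $p$ be a prime, and let $y > 0$. Suppose that $y^{8/5}/2$ bounds both the order of each Sylow $\ell$-subgroup of $X$ with $\ell \ne p$, and the product of the orders of the composition factors of order $p$. Then, $\sigma_k(X) \le y^k$.
\end{lem}
\begin{proof}
Choose a $k$-critical quotient of $X$. If it is $V^t \rtimes H$, then $|V|^2 \le |V|^t \le y^2/2$, and Lemma \ref{lem:derivations} gives $\sigma_k(X) < 2|V|^k \le y^k$. If it is $L_t$, then $4^{tm} \le y^{8/5}$. By \eqref{eq:t}, $\log y \ge \frac{5}{8}n^{0.74}$, which is at least $2\log n$ because $n \ge 60$. By Corollary \ref{cor:upper}, $\sigma_k(X) \le 2n^{2k-1} \le y^k$.
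\end{proof}

\begin{lem}\label{lem:minab}
Let $V$ be an abelian minimal normal subgroup of $G$, with $G/R \cong V^\delta \rtimes H$ as in Theorem \ref{thm:crowns}. Then, $d(H) \le k$, $z+\delta \ge kr+1$, and
\[ |V|^k \le |\mcC_V| \le \sigma \le \frac{q^{kr+1}-1}{q-1} < 2|V|^k. \]
\end{lem}
\begin{proof}
By Lemmas \ref{lem:coset} (4) and \ref{lem:derivations} (1), $q^{kr} \le |\mcC_V| \le q^{z+\delta-1}$. So, Lemma \ref{lem:derivations} (2) applies to $G/R$. If $d(H)>k$, then Theorem \ref{thm:quoted} (5) and Lemma \ref{lem:top} give $\sigma < \sigma_k(H) \le |V|^k$, a contradiction.
\end{proof}

\begin{lem}\label{lem:minnonab}
Let $N$ be a nonabelian minimal normal subgroup of $G$, with $G/R \cong L_\delta$ as in Theorem \ref{thm:crowns}. In the notation of Section \ref{sec:nonabelian}, $|\mcC_N| \ge n^k/2$, $d(L) \le k$, and $\delta \ge t$. In particular, $\sigma \le \sigma_k(L_t)$.
\end{lem}
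\begin{proof}
Let $N$ map to the first coordinate of $L_\delta$. By Lemmas \ref{lem:coset} (4) and \ref{lem:L}, $|\mcC_N| \ge 5^{mk}$. A tuple that is intransitive on the simple factors of $N$ lies in one of fewer than $2^m$ proper set stabilizers (a device used in \cite{Gar}). By Lemma \ref{lem:coset} (3), there is a transitive tuple $g$ such that $gN^k$ is covered by $\mcC_N$.

The subgroup $\langle \pi_1(g) \rangle N$ of $L$ is monolithic. By Theorem \ref{thm:quoted} (2), it is generated by the images of at least half of the tuples in $gN^k$. These tuples lie in no subgroup $\pi_1^{-1}(M)$ with $M$ a proper supplement. They must therefore be covered by diagonals, each of which contains at most one of them. So, $|\mcC_N| \ge n^k/2$.

If $d(Q)>k$, then Lemmas \ref{lem:L} (2) and \ref{lem:top} give $\sigma \le \sigma_k(Q) \le (n/2)^k$, which is impossible. Hence, $d(L) \le k$, and Proposition \ref{prop:key} applies. Since $|\mcB| \le \beta < |\mcC_N|$, we may choose $g$ again, now with its image in $Q$ lying in no member of $\mcB$. Then, $s$ tuples of $gN^k$ need a diagonal each. Only $(\delta-1)c$ diagonals involve the first coordinate, so $\delta \ge 1+s/c=t$.
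\end{proof}

By Theorem \ref{thm:crowns} (3), some crown of $G$ lies in the socle. We treat the two kinds of crown in turn.

\subsection{A nonabelian crown in the socle}

\begin{thm}\label{thm:case1}
Suppose that the crown $I/R$ of a nonabelian minimal normal subgroup satisfies $I = R \times U$. Then, $G \cong L_t$ is $k$-critical.
\end{thm}
\begin{proof}
Here $U$ is a product of $\delta \ge t$ minimal normal subgroups of $G$, one for each coordinate of $G/R \cong L_\delta$. By Lemma \ref{lem:coset} (2), all $c\binom{\delta}{2}$ diagonals belong to $\mcC_U$. The other members of $\mcC_U$ have the form $\pi_i^{-1}(M)$. Let $\mcF_i$ be the set of supplements $M$ that occur for a given $i$. By Lemma \ref{lem:coset} (2) again, $\mcF_i$ contains every maximal supplement that meets $N$ trivially. Let $\mcK_i$ be the set of members of $\mcK$ lying in no member of $\mcF_i$.

Choose a tuple $g$ such that $gU^k$ is covered by $\mcC_U$ and the image $x$ of $g$ in $Q$ lies in no member of $\mcB$. The coordinates of the tuples in $gU^k$ run independently over all lifts of $x$. So, there do not exist lifts $y_1,\ldots,y_\delta$ of $x$, in distinct $C$-orbits, with each $y_i$ in no member of $\mcF_i$.

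By Proposition \ref{prop:key} (1), there are $t-1$ orbits from which any $y_i$ may be taken. By Proposition \ref{prop:key} (3), each $C$-orbit on $\mcK$ that meets $\mcK_i$ provides a further choice for $y_i$. Lifts obtained from different orbits on $\mcK$ are in different $C$-orbits, since the least supplements containing them are. By Hall's marriage theorem, there is a nonempty set $J$ of coordinates such that $|J| \ge t+j$, where $j$ is the number of $C$-orbits on $\mcK$ that meet $\bigcup_{i \in J} \mcK_i$. In particular, $j \le \delta-t$.

Let $i \in J$. Each $K \in \mcK_i$ lies in a maximal supplement $M \notin \mcF_i$, and so $M \cap N \ne 1$. Since $M \cap N$ normalizes $M$, the $C$-orbit of $M$ has size at most $c/2$. Adding at most $j$ such orbits to $\mcF_i$ gives a family such that every member of $\mcK$ lies in one of its members. Thus, $|\mcF_i| \ge \mu'-jc/2$. Counting the diagonals and $t$ of the families $\mcF_i$, we get
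\[ |\mcC_U| \ge c\binom{\delta}{2} + t\Big(\mu'-\frac{(\delta-t)c}{2}\Big) \ge \Delta+t\mu'+\frac{(\delta-t)tc}{2}. \]
On the other hand, $\sigma \le \Delta+t\mu'+\beta$ by Corollary \ref{cor:upper}, and $tc/2 > s/2 > \beta$. It follows that $\delta=t$, $\sigma \ge \Delta$, and $|\mcC \setminus \mcC_U| \le \beta$.

Suppose that $R$ contains a minimal normal subgroup $N'$ of $G$. The members of $\mcC_U$ contain $R$, so $|\mcC_{N'}| \le \beta$. If $N'$ is abelian, then Lemma \ref{lem:minab} gives $|\mcC_{N'}| > \Delta/2 > \beta$. If $N'$ is nonabelian, then Lemma \ref{lem:minnonab}, Corollary \ref{cor:upper}, and \eqref{eq:t} give
\[ 2|N'|^{2k-1} \ge \sigma \ge \frac{n^{2k-1}}{8ma}, \qquad\text{and hence}\qquad |\mcC_{N'}| \ge \frac{|N'|^k}{2} \ge \frac{n^k}{2(16ma)^{2/3}} > \beta. \]
Both cases are impossible, so $R=1$.
\end{proof}

\subsection{An abelian crown in the socle}

\begin{thm}\label{thm:case2}
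Suppose that the crown $I/R$ of an abelian minimal normal subgroup $V$ satisfies $I = R \times U$. Then, $G \cong V^{kr+1-z} \rtimes H$ is $k$-critical.
\end{thm}
\begin{proof}
Write $G/R \cong V^\delta \rtimes H$. Each maximal subgroup counted in Lemma \ref{lem:derivations} (1) complements a minimal normal subgroup of $G$ inside $U$, and so belongs to $\mcC_U$. Thus, $|\mcC_U| = (q^{z+\delta}-q^z)/(q-1)$. Comparing this with Lemma \ref{lem:minab}, we find that $z+\delta=kr+1$, $|\mcC_U| > \sigma/2$, and
\begin{equation}\label{eq:rest}
|\mcC \setminus \mcC_U| \le \frac{q^z-1}{q-1} \le |V|^{3/2} \le \sigma^{3/4}.
\end{equation}
It remains to prove that $R=1$, so suppose not. An abelian minimal normal subgroup $V' \le R$ would give more than $\sigma/2$ members of $\mcC$ outside $\mcC_U$, by Lemma \ref{lem:minab}. Hence, all abelian minimal normal subgroups of $G$ are $G$-isomorphic to $V$, and $G$ has a nonabelian minimal normal subgroup.

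Choose a nonabelian minimal normal subgroup $N \cong T^m$ with $m$ as large as possible, and use the notation of Section \ref{sec:nonabelian} for it. By Lemma \ref{lem:minnonab}, its crown gives a quotient $L_{\delta'}$ of $G$ with $\delta' \ge t$. Let $u$ be the number of coordinate maps $\pi_i : G \to L$ that are trivial on $\soc(G)$.

We claim that these $u$ maps factor through $H=G/C_G(V)$. As $\Phi(G)=1$, the socle of $G$ contains its own centralizer. So, $\soc(G)$ is the intersection of $C_G(V)$ and the subgroups $N'C_G(N')$, where $N'$ runs over the nonabelian minimal normal subgroups. Two nontrivial normal subgroups of $L$ cannot commute, so a map $\pi_i$ that is trivial on this intersection is trivial on one of its terms. By Lemma \ref{lem:L} (2) and the choice of $m$, each $G/N'C_G(N')$ has fewer than $m$ nonabelian composition factors, and so cannot map onto $L$. This proves the claim.

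Thus, $H$ has at least $um$ composition factors isomorphic to $T$, and $4^{um} \le |V|^{8/5}$ by Theorem \ref{thm:quoted} (5). Also, $|V|^k \le \sigma \le tn^k$ by Corollary \ref{cor:upper}, so $|V| \le t^{1/2}n$. Using \eqref{eq:t},
\[ um \le 0.8\log n + 0.4\log t \le \frac{n^{0.74}}{4} + 0.2t \le 0.7\,tm. \]
Hence, $\binom{u}{2} \le \frac{1}{2}\binom{t}{2}$.

If $\pi_i$ is nontrivial on $\soc(G)$, then it maps some minimal normal subgroup of $G$ isomorphically onto $\soc(L)$. Every diagonal involving $i$ complements this subgroup, and so belongs to $\mcC$. There are at least $c\binom{t}{2}-c\binom{u}{2} \ge \Delta/2$ such diagonals. They all contain $U$, because $L_{\delta'}$ has no nontrivial abelian normal subgroup. By \eqref{eq:rest} and Corollary \ref{cor:upper}, $\Delta/2 \le (4\Delta)^{3/4}$, that is, $\Delta \le 1024$. This contradicts \eqref{eq:t}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollaries \ref{cor:solvable} and \ref{cor:small}}

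\begin{proof}[Proof of Theorem \ref{thm:main}]
The proper quotients of a $k$-critical group have no $k$-cover, so such a group is $\sigma_k$-elementary. Conversely, a $\sigma_k$-elementary group has trivial Frattini subgroup, and so one of its crowns lies in the socle. It is then $k$-critical by Theorem \ref{thm:case1} or Theorem \ref{thm:case2}. The last statement holds because $\sigma_k(G)$ is attained on a $\sigma_k$-elementary quotient, and no quotient has a smaller value.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:solvable}]
The $k$-critical quotients of $G$ are of type (A). By the theory of crowns, $G$ maps onto $V^t \rtimes H$, compatibly with its action on $V$, if and only if $t \le \delta(V)$. If $H=1$, then $z=\tau=0$ and $r=1$. If $H \ne 1$, then $H^1(H,V)=0$ because $H$ is solvable. In this case $z=r$, and a tuple is singular exactly when it fixes a nonzero vector.

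By Theorems \ref{thm:main} and \ref{thm:values}, $\sigma_k(G)$ is the least of the listed numbers for which $d(H) \le k$. If $d(H)>k$, then the listed number is at least $|V|^k \ge \sigma_k(H) \ge \sigma_k(G)$ by Lemma \ref{lem:top}, so it does not affect the minimum. Finally, if $G'$ is nilpotent, then it centralizes every chief factor. Each $H$ is then abelian, so $r=1$, and $\tau=1$ when $H \ne 1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:small}]
It is enough to consider $2$-critical groups. Those of type (B) have $\sigma_2 \ge \Delta \ge 9900$. In type (A) we have $\sigma_2 \ge |V|^2$, so we may assume $|V| \le 10$.

If $r=1$, then $\sigma_2 = 1+q+q^2$. The values $q=2,3,4,5,7,8,9$ give the first seven integers, and each occurs with $H=\F_q^\times$. There are three other cases.

If $(q,r)=(2,2)$, then $H = \mathrm{GL}_2(2)$ and $\sigma_2 = 28+3=31$. If $(q,r)=(3,2)$, then $H$ is solvable and $\sigma_2=117+\tau \ge 118$, with equality when $H$ is the quaternion group, as in \cite{Luc}. If $(q,r)=(2,3)$, then $z$ is 3 or 4. When $z=3$, we have $\sigma_2 \ge 120$. When $z=4$, the group $H$ is nonsolvable and hence equals $\mathrm{GL}_3(2)$. Its seven vector stabilizers are $2$-generated maximal subgroups, so $\tau \ge 7$ and $\sigma_2 \ge 112+7 = 119$.
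\end{proof}

\end{document}
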